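\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cite}

\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}

\begin{center}
{\Large\bf Quantum focusing with islands in general states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10mm}

\begin{abstract}
The quantum focusing conjecture for the entropy given by the island rule has been checked for particular states of particular evaporating black holes. We derive it for spherical surfaces in any regular state and any solution of the spherically reduced semi-classical Einstein equations, with any number of islands and across transitions between saddles. The quantum expansion obeys the stronger inequality $d\Theta/d\lambda\leq-\Theta^2/2$. Two conditions are needed. The radii of the surfaces must exceed $(cG_N/12\pi)^{1/2}$, where $c$ is the central charge, and the dominant island must satisfy a weak form of stability. Counterexamples show that neither condition can be dropped. The matter need not be restricted to s-waves: for Dirac fields of any mass, we can keep all partial waves with transverse momentum up to the species scale. We also show that the quantum expansion is positive on escaping light rays, and that the Page time is a timelike or null surface.
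\end{abstract}

\end{titlepage}

\tableofcontents


\section{Introduction}\label{sec:Intro}

Gravity focuses light. If the null energy condition holds, the expansion $\theta$ of a null surface in four dimensions satisfies
\begin{equation}
 \frac{d\theta}{d\lambda}\leq-\frac12\theta^2\leq0 \ ,
 \label{classical}
\end{equation}
where $\lambda$ is an affine parameter. The area theorem and the Penrose singularity theorem rest on this inequality. It does not hold near an evaporating black hole, which absorbs negative energy while it emits the Hawking radiation \cite{Hawking}.

The quantum focusing conjecture (QFC) \cite{BFLW} replaces the area $A$ by the generalized entropy \cite{Bekenstein}. For a spherical surface it reads
\begin{equation}
 \frac{d\Theta}{d\lambda}\leq0 \ , \qquad
 \Theta=\frac{4G_N}{A}\frac{dS_\text{gen}}{d\lambda} \ , \qquad
 S_\text{gen}=\frac{A}{4G_N}+S_\text{out} \ .
 \label{QFC}
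\end{equation}
After the Page time \cite{Page}, the fine-grained entropy outside the surface is given by the island rule \cite{Penington,AEMM,AMMZ}. The island moves when the surface moves, and it may jump. Hence \eqref{QFC} for this entropy is a different statement from \eqref{QFC} for a region with one moving boundary.

Matsuo \cite{Matsuo} posed this problem and verified \eqref{QFC} for s-waves in the vacuum state on a Vaidya background, with at most one island boundary and to leading order in $G_N$. He also found that $\Theta$ is positive and that the Page time is approximately a null surface. The region where $\theta<0$ and a complete treatment of the higher partial waves were left open. Ishibashi, Matsuo and Tanaka \cite{IMT} treated the shock wave solution of the two-dimensional RST model, and Yu and Ge \cite{YuGe} used the conjecture to constrain black hole metrics. These works rely on explicit formulas for the entropy.

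More is known for a single moving boundary. In JT gravity, the quantum null energy condition (QNEC) gives the restricted QFC of \cite{rQFC}, which requires \eqref{QFC} only where $\Theta=0$ \cite{AMM,Franken}. Franken et al.\ \cite{Franken} also showed that, with conformal matter, the unrestricted QFC can fail there only if the dilaton is of order $cG_N$ or smaller. A proof for perturbations of Killing horizons is given in \cite{CF26}. On the other hand, the QFC for non-spherical deformations is violated in brane-world gravity \cite{ST}, so some restriction on the deformation or on the theory is necessary.

In this paper, we treat the problem of \cite{Matsuo} without solving for the metric, the state or the island. We consider any solution of the spherically reduced semi-classical Einstein equations with matter of central charge $c$, and define
\begin{equation}
 \ell^2=\frac{c\,G_N}{12\pi} \ .
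 \label{ell}
\end{equation}
All surfaces are spheres of radius $r>\ell$. We assume that the dominant island is \emph{confined} and does not run to the edge of the configuration space, as defined in Sec.~\ref{ssec:island}. An island is confined, for example, if it is a non-degenerate local minimum of the generalized entropy on some spacelike slice. Our results are as follows:
\begin{enumerate}
\item[(i)]
For any regular state and any number of islands, and across transitions between saddles,
\begin{equation}
 \frac{d\Theta}{d\lambda}\leq-\frac12\Theta^2-\frac12\left(\frac{r^2}{\ell^2}-1\right)(\Theta-\theta)^2 \ .
 \label{main}
\end{equation}
This holds for either sign of $\theta$. Moreover, $\Theta>0$ on every light ray which escapes to infinity.

\item[(ii)]
The Page time is a timelike or null surface. An outgoing light ray can cross it only from the side with the island to the side without.

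\item[(iii)]
The assumptions cannot be dropped. The QFC can fail at every radius $r<\ell$. In the model of \cite{Matsuo}, it fails at the point where the island ceases to be confined.

\item[(iv)]
The results (i) and (ii) hold for $N$ four-dimensional Dirac fields of any mass, truncated to the partial waves with $j+\frac12\leq K$, wherever $K(K+1)<6\pi r^2/(NG_N)$.
\end{enumerate}
The inequality $d\Theta/d\lambda\leq-\Theta^2/2$ has been considered, without islands, under the name of the strong QFC \cite{HW,FR}. Our treatment of a single moving boundary follows the strategy of \cite{AMM,Franken}. The main new steps are the passage to the island rule and the inclusion of the higher partial waves.

The plan of the paper is as follows. Sec.~\ref{sec:Fixed} introduces the model and derives \eqref{main} for one moving boundary. Sec.~\ref{sec:Island} includes the islands and derives (i)--(iv). Sec.~\ref{sec:Conclusion} discusses what remains open. The form of the QNEC which we need is derived in Appendix~\ref{app:QNEC}.


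\section{Focusing of a single boundary}\label{sec:Fixed}


\subsection{Spherically symmetric semi-classical gravity}\label{ssec:model}

We write the metric and the gravitational entropy of a sphere as
\begin{equation}
 ds^2=-C(u,v)\,du\,dv+r^2(u,v)\,d\Omega^2 \ , \qquad
 \Phi=\frac{\pi r^2}{G_N}=\frac{c}{12}\frac{r^2}{\ell^2} \ .
 \label{metric}
\end{equation}
The matter is a field theory on the $(u,v)$ plane, of one of two kinds:
\begin{enumerate}
\item[(a)] a unitary conformal field theory of central charge $c$, such as the s-waves of \cite{Matsuo};
\item[(b)] $c$ free Dirac fermions with smooth position-dependent masses. We will see in Sec.~\ref{ssec:momenta} that this includes partial waves in four dimensions.
\end{enumerate}
The radial and temporal components of the four-dimensional energy-momentum tensor are those of the two-dimensional tensor divided by $4\pi r^2$.

A prime denotes the derivative with respect to an affine parameter $\lambda$ of a radial null geodesic, and $T=\langle T^{(2D)}_{\lambda\lambda}\rangle$. The expansion is $\theta=\Phi'/\Phi$. The null-null component of the semi-classical Einstein equation is
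\begin{equation}
 \theta'=-\frac12\theta^2-\frac{2\pi T}{\Phi} \ .
 \label{Ray}
\end{equation}
This is the only field equation we use, and we do not expand it in $G_N$.

A spherically symmetric region is a finite union of spacelike separated intervals. We denote its matter entropy by $S$, with the cutoff at a fixed proper distance. We call the state \emph{regular} if the metric and $T$ are smooth, if $S$ is twice continuously differentiable in the endpoints as long as they are spacelike separated, and if the relative entropies in Appendix~\ref{app:QNEC} are finite. In case (b) we also require the usual Hadamard short-distance behavior. The state may be mixed, and it need not be close to a vacuum.

We need two properties of $S$. The first is strong subadditivity \cite{LR}. Suppose that two different endpoints move along null lines with parameters $y_1$ and $y_2$, each oriented so that the region shrinks. Applying $S(X)+S(Y)\geq S(X\cup Y)+S(X\cap Y)$ to the two regions in which only one endpoint has moved gives
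\begin{equation}
 \frac{\partial^2S}{\partial y_1\partial y_2}\leq0 \ .
 \label{SSA}
\end{equation}
The second is the strengthened QNEC. If one endpoint moves along a null line and the others are fixed, then
\begin{equation}
 \mathcal Q\equiv2\pi T-S''-\frac6c\,(S')^2\geq0 \ .
 \label{QNEC}
\end{equation}
For conformal matter, \eqref{QNEC} was proposed in \cite{Wall} and derived for general states in \cite{AMM}. Appendix~\ref{app:QNEC} recalls this derivation and extends it to case (b). Note that \eqref{QNEC} is invariant under $\lambda\to-\lambda$.


\subsection{Quantum Raychaudhuri equation}\label{ssec:QR}

Let one endpoint move along a null line, with the others fixed. The quantum expansion is $\Theta=\theta+s$ with $s=S'/\Phi$, and $s'=S''/\Phi-\theta s$. From \eqref{Ray} and the definition of $\mathcal Q$,
\begin{equation}
 \Theta'=-\frac12\theta^2-\theta s-\frac{6\Phi}{c}s^2-\frac{\mathcal Q}{\Phi} \ .
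\end{equation}
We complete the square and use $6\Phi/c=r^2/2\ell^2$, to obtain the identity
\begin{equation}
 \Theta'=-\frac12\Theta^2-\frac12\left(\frac{r^2}{\ell^2}-1\right)(\Theta-\theta)^2-\frac{\mathcal Q}{\Phi} \ .
 \label{QR}
\end{equation}
Thus \eqref{main} holds for any one endpoint of any region, in any of the four null directions. In particular, $\Theta$ is non-increasing as long as $r\geq\ell$.


\subsection{Violation of quantum focusing at small radius}\label{ssec:sharp}

The threshold $r=\ell$ cannot be lowered. Flat space, $C=1$ and $r=(v-u)/2$, is an exact solution if the conformal matter is in the two-dimensional Minkowski vacuum in the region of interest. Take a shell with a fixed outer boundary at $v=v_*$, and let its inner boundary move along $u=u_b$, with $\lambda=r$. Then
\begin{equation}
 S=\frac c6\log(r_*-r)+\text{const.} \ , \qquad
 \mathcal Q=0 \ , \qquad
 \Theta=\frac2r-\frac{2\ell^2}{r^2(r_*-r)} \ ,
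\end{equation}
where $r_*=(v_*-u_b)/2$. Given any radius $r_0$, we choose $r_*=r_0+\ell^2/r_0$. At $r=r_0$ we have
\begin{equation}
 \Theta=0 \ , \qquad \Theta'=\frac{2}{r_0^2}-\frac{2}{\ell^2} \ .
\end{equation}
Hence even the restricted QFC can be violated at every $r_0<\ell$.


\section{Quantum focusing with islands}\label{sec:Island}


\subsection{Entanglement entropy and confined islands}\label{ssec:island}

Let the sphere $b(\lambda)$ move to the future along an outgoing light ray, and let $R(\lambda)$ be its exterior. The region $R$ shrinks as $\lambda$ increases. A candidate island $I$ has boundaries $a_1,\dots,a_n$, where $n$ is arbitrary and $n=0$ means no island.

Each $a_i$ has two null coordinates, $\pm u$ and $\pm v$. We choose the signs so that increasing a coordinate shrinks $I$, and collect the $2n$ coordinates in a vector $y=(y_\alpha)$. The index $\bar\alpha$ labels the other null coordinate of the same endpoint as $\alpha$. Inequalities between vectors are meant for each component.

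We call $(\lambda,y)$ \emph{admissible} if the endpoints are mutually spacelike, $I$ is spacelike to $R$, and $r>\ell$ at each endpoint. Any further open condition, such as a minimal separation of the endpoints, may be added. We define
\begin{equation}
 F(\lambda,y)=\Phi(b)+\sum_i\Phi(a_i)+S(R\cup I) \ , \qquad
 F_\alpha=\frac{\partial F}{\partial y_\alpha} \ .
\end{equation}
A saddle is an admissible configuration with $F_\alpha=0$ for all $\alpha$. As in \cite{Matsuo}, the entropy and its quantum expansion are
\begin{equation}
 \mathcal S(\lambda)=\min_\text{saddles}F(\lambda,y) \ , \qquad
 \Theta=\frac{\mathcal S'}{\Phi(b)} \ .
 \label{island}
\end{equation}

We say that a saddle $y$ is \emph{confined} if it lies in a box $p\leq y\leq q$ of admissible configurations whose two extreme corners satisfy
\begin{equation}
 F_\alpha(\lambda,p)<0<F_\alpha(\lambda,q) \qquad\text{for all }\alpha \ .
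 \label{box}
\end{equation}
In other words, the island lies between a larger quantum normal region and a smaller quantum anti-normal region. The box may be small or large, and it may contain other saddles, including degenerate ones. The configuration without islands counts as confined. Our assumption, on an open interval of $\lambda$, is the following.
\begin{quote}
(C) \ The minimum in \eqref{island} is attained at a confined saddle $y(\lambda)$. When $\lambda$ ranges over a compact subinterval, $(\lambda,y(\lambda))$ stays in a compact set of admissible configurations.
\end{quote}
We do not assume that $y(\lambda)$ is unique or continuous, or that $n$ is constant.

By \eqref{SSA}, $F_\alpha$ is non-increasing in $\lambda$ and in the coordinates of all other endpoints. It is also a positive multiple of the quantum expansion along $y_\alpha$, which is non-increasing in $y_\alpha$ by \eqref{QR}. This gives a sign rule.
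\begin{quote}
(P) \ Each of the conditions $F_\alpha\leq0$ and $F_\alpha<0$ is preserved when $\lambda$, or any $y_\beta$ with $\beta\neq\bar\alpha$, increases. Each of $F_\alpha\geq0$ and $F_\alpha>0$ is preserved when they decrease.
\end{quote}

We now use (P) to find saddles. Fix $\lambda$ and a box satisfying \eqref{box}. Suppose that a point $y^0$ of the box has $F_\alpha(y^0)\leq0$ for all $\alpha$. The set
\begin{equation}
 Y=\left\{\,y^0\leq y\leq q \ :\ F(y)\leq F(y^0) \ \text{and}\ F_\alpha(y)\leq0\ \text{for all }\alpha\,\right\}
\end{equation}
is compact and non-empty. Let $y^*$ maximize $\sum_\alpha y_\alpha$ on $Y$, and suppose that $F_\alpha(y^*)<0$ for some $\alpha$. There are two cases.
\begin{itemize}
\item If $y^*_{\bar\alpha}=q_{\bar\alpha}$, we can reach $q$ by increasing only coordinates other than $y_{\bar\alpha}$. Then (P) gives $F_\alpha(q)<0$, which contradicts \eqref{box}.
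\item If $y^*_{\bar\alpha}<q_{\bar\alpha}$, we increase $y_{\bar\alpha}$ slightly. Then $F_\alpha$ stays negative by continuity, and every other $F_\beta$ stays non-positive by (P). Since $F_{\bar\alpha}\leq0$, the value of $F$ does not increase. The new point is in $Y$, which contradicts the choice of $y^*$.
\end{itemize}
Therefore $y^*$ is a saddle with $F(y^*)\leq F(y^0)$. If instead $F_\alpha(y^0)\geq0$ for all $\alpha$, we repeat the argument with $y\to-y$ and with $p$ in place of $q$, using the second half of (P). The value of $F$ again does not increase, and the conclusion is the same.

This is a local, finite-dimensional version of the island finder of Bousso and Shahbazi-Moghaddam \cite{Finder} and of the existence results in \cite{Python,World}. Those are derived from the quantum maximin construction \cite{Maximin} and assume the QFC. Here we need no maximin surface, and focusing has been derived.

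Now let $y^0$ be a confined dominant saddle at $\lambda_0$. By continuity, its box remains admissible and satisfies \eqref{box} for $\lambda$ near $\lambda_0$. By (P), the derivatives $F_\alpha(\lambda,y^0)$ are all non-positive for $\lambda>\lambda_0$ and all non-negative for $\lambda<\lambda_0$. In both cases there is a saddle whose entropy is at most $F(\lambda,y^0)$. Thus
\begin{equation}
 \mathcal S(\lambda)\leq F(\lambda,y^0) \quad\text{for $\lambda$ near $\lambda_0$} \ , \qquad
 \mathcal S(\lambda_0)=F(\lambda_0,y^0) \ .
 \label{frozen}
\end{equation}
Freezing the island can only overestimate the entropy. This does not follow from the minimization in \eqref{island} alone, because $y^0$ is in general not a saddle for $\lambda\neq\lambda_0$, and saddles are maxima in the time direction.


\subsection{Stable islands}\label{ssec:stable}

We call a saddle \emph{stable} if the Hessian of $F$ is positive definite when the endpoints are restricted to some spacelike slice through them. The quantum maximin surface is a minimum on a slice \cite{Maximin}, so this is the generic situation whenever that construction applies. We show that stable saddles are confined. Perron--Frobenius methods were applied to the Hessian of the generalized entropy in \cite{Twice}. The symmetrization below is a discrete analogue of an argument for marginally trapped surfaces \cite{GS,AMS}.

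Let $H_{\alpha\beta}=\partial_\alpha\partial_\beta F$ at the saddle. Eq.~\eqref{SSA}, and \eqref{QR} at $\Theta=0$, give
\begin{equation}
 H_{\alpha\beta}\leq0 \qquad\text{for }\beta\neq\bar\alpha \ .
 \label{Hsign}
\end{equation}
We rescale the coordinates so that the slice has tangent $(1,1)$ at each endpoint. Stability then means that $z^THz>0$ for all $z\neq0$ with $z_\alpha=z_{\bar\alpha}$. This remains true for $\tilde H_{\alpha\beta}=H_{\alpha\beta}-\delta$ with a small constant $\delta>0$. For large $k$, the matrix $k\delta_{\alpha\beta}-\tilde H_{\bar\alpha\beta}$ has positive entries. By the Perron--Frobenius theorem, there are $w>0$ and a real $\mu$ such that
\begin{equation}
 \sum_\beta\tilde H_{\alpha\beta}w_\beta=\mu\,w_{\bar\alpha} \ .
\end{equation}
We take $z_\alpha=\sqrt{w_\alpha w_{\bar\alpha}}\equiv w_\alpha e^{\eta_\alpha}$, so that $\eta_{\bar\alpha}=-\eta_\alpha$. Then
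\begin{align}
 0<z^T\tilde Hz
 &=\sum_{\alpha,\beta}\tilde H_{\alpha\beta}w_\alpha w_\beta\,e^{\eta_\alpha+\eta_\beta}
 \leq\sum_{\alpha,\beta}\tilde H_{\alpha\beta}w_\alpha w_\beta\,(1+\eta_\alpha+\eta_\beta)
 \notag\\
 &=\mu\sum_\alpha w_\alpha w_{\bar\alpha}(1+2\eta_\alpha)
 =\mu\sum_\alpha w_\alpha w_{\bar\alpha} \ .
\end{align}
The inequality holds term by term. For $\beta=\bar\alpha$ the exponent vanishes, and for $\beta\neq\bar\alpha$ we use $e^x\geq1+x$ and \eqref{Hsign}. Hence $\mu>0$, and $Hw\geq\tilde Hw>0$. For small $\epsilon>0$, the corners $p=y-\epsilon w$ and $q=y+\epsilon w$ satisfy \eqref{box}. Thus \emph{every stable saddle is confined}.

The same vector controls the motion of the island. Suppose that $Hx\geq0$ and that $x$ has a negative component. For some $t>0$, the vector $x+tw$ is non-negative and has a vanishing component $\alpha$. Then \eqref{Hsign} gives $[H(x+tw)]_{\bar\alpha}\leq0$, which contradicts $Hw>0$. So $Hx\geq0$ implies $x\geq0$. It follows that $H$ is invertible and that all entries of $H^{-1}$ are non-negative.

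A stable saddle therefore continues to a differentiable branch $y(\lambda)$. With $J_\alpha=\partial_\lambda F_\alpha\leq0$, differentiating $F_\alpha=0$ gives
\begin{equation}
 \frac{dy}{d\lambda}=-H^{-1}J\geq0 \ .
 \label{nesting}
\end{equation}
This is the local form of entanglement wedge nesting \cite{Maximin}. It includes the inequality $dv_a/dv_b\leq0$ which was used in \cite{Matsuo}. Along the branch, $dF/d\lambda=\partial_\lambda F$ and $d^2F/d\lambda^2=\partial_\lambda^2F-J^TH^{-1}J$. Combining this with \eqref{QR}, we find the Raychaudhuri equation with islands,
\begin{equation}
 \Theta'=-\frac12\Theta^2-\frac12\left(\frac{r^2}{\ell^2}-1\right)(\Theta-\theta)^2
 -\frac{\mathcal Q}{\Phi}-\frac{J^TH^{-1}J}{\Phi} \ ,
 \label{QRI}
\end{equation}
where $\mathcal Q$ is evaluated at $b$ for the region $R\cup I$. Each of the four terms is non-positive.


\subsection{Page time as a timelike or null surface}\label{ssec:Page}

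Consider a differentiable branch of saddles $y(b)$, and let $\Delta(b)$ be its entropy minus the entropy without islands. Following \cite{Matsuo}, we define the Page time as the surface $\Delta=0$. In terms of the mutual information $\mathcal I(R:I)=S(R)+S(I)-S(R\cup I)$ of the matter,
\begin{equation}
 \Delta=\sum_i\Phi(a_i)+S(I)-\mathcal I(R:I) \ .
\end{equation}
By extremality, the first derivatives of $\Delta$ can be taken at fixed $I$, and then only the last term depends on $b$. The mutual information cannot increase when $R$ shrinks, that is, when $v_b$ increases or $u_b$ decreases. Therefore
\begin{equation}
 \partial_v\Delta\geq0 \ , \qquad \partial_u\Delta\leq0 \ , \qquad
 (\nabla\Delta)^2=-\frac4C\,\partial_u\Delta\,\partial_v\Delta\geq0 \ .
\end{equation}
Thus \emph{the Page time is timelike or null} wherever $d\Delta\neq0$. Along an outgoing light ray, $\Delta$ can change sign only from negative to positive.

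In the model of \cite{Matsuo}, a shell collapses at $v=v_0$ to a black hole of radius $r_h$, and $U$ is the retarded time before the collapse. At fixed $a$, the entropy formulas there give
\begin{equation}
 \Delta=\frac c6\log\frac{(v_b-v_a)(U_a-U_b)}{L}+\text{const.} \ , \qquad
 L=v_b-v_0-U_b+r_h(v_0) \ .
\end{equation}
Both $v_b-v_a$ and $U_a-U_b$ are smaller than $L$, so $\partial_v\Delta>0>\partial_U\Delta$. The surface is close to null, as found in \cite{Matsuo}, but it is strictly timelike. It was described there as spacelike. The difference comes from the term $\log(v_b-v_a)$, which was dropped in that comparison of the two saddles.


\subsection{Quantum focusing conjecture for the island rule}\label{ssec:QFC}

We now derive \eqref{main} from (C) alone, so that degenerate saddles and transitions are included. We introduce a parameter $\tau$ by $d\tau=\Phi(b)\,d\lambda$. Then $\Theta=d\mathcal S/d\tau$, and the QFC says that $\mathcal S$ is concave in $\tau$.

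First, $\mathcal S$ is continuous. Upper semicontinuity follows from \eqref{frozen}. For lower semicontinuity, let $\lambda_k\to\lambda_0$. By compactness, any subsequence has a further subsequence on which $y(\lambda_k)$ converges. The limit is a saddle at $\lambda_0$, so its entropy is at least $\mathcal S(\lambda_0)$.

Second, $\mathcal S$ is concave. For a given $\lambda_0$, let
\begin{equation}
 \Theta_0(\lambda)=\frac{\partial_\lambda F(\lambda,y^0)}{\Phi(b)} \ , \qquad y^0=y(\lambda_0) \ ,
\end{equation}
be the quantum expansion with the island frozen. It obeys \eqref{QR}, so $F(\lambda,y^0)$ is concave in $\tau$. By \eqref{frozen}, near every point $\tau_0$ we have
\begin{equation}
 \mathcal S(\tau)\leq\mathcal S(\tau_0)+\Theta_0(\lambda_0)\,(\tau-\tau_0) \ .
 \label{support}
\end{equation}
Suppose that $\mathcal S$ falls below one of its chords. The difference between $\mathcal S$ and the chord then has a negative minimum in the interior. Let $\tau_0$ be the first point where it is attained. By \eqref{support}, the difference is bounded above near $\tau_0$ by a linear function which touches it at $\tau_0$. At a minimum, this is possible only if the difference is constant near $\tau_0$, which contradicts the choice of $\tau_0$.

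Third, concavity implies that $\Theta$ exists except at countably many points, where it jumps downwards. It is non-increasing, and hence differentiable almost everywhere. At a point $\lambda_0$ where it is differentiable, expanding \eqref{frozen} to second order gives $\Theta=\Theta_0$ and $\Theta'\leq\Theta_0'$. So \eqref{main} holds there. Finally, a non-increasing function satisfies $\Theta(\lambda_2)-\Theta(\lambda_1)\leq\int_{\lambda_1}^{\lambda_2}\Theta'd\lambda$. We have obtained our main result.

\begin{quote}
\emph{Consider any solution of \eqref{Ray} with matter of kind (a) or (b) in a regular state. On any interval of a light ray on which $r>\ell$ and (C) holds, the quantum expansion \eqref{island} satisfies}
\begin{equation}
 \Theta(\lambda_2)-\Theta(\lambda_1)\leq
 -\frac12\int_{\lambda_1}^{\lambda_2}d\lambda\left[\Theta^2+\left(\frac{r^2}{\ell^2}-1\right)(\Theta-\theta)^2\right]
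 \label{theorem}
\end{equation}
\emph{for all $\lambda_1<\lambda_2$. At a jump, either one-sided value of $\Theta$ may be used.}
\end{quote}

The sign of $\Theta$ is also fixed. Suppose that the ray is future complete, with $r>\ell$ and $r\to\infty$. Take a point $\lambda_0$ where $\Theta(\lambda_0)=\Theta_0(\lambda_0)$. The frozen island remains spacelike to $R(\lambda)$ for all $\lambda\geq\lambda_0$, so $\Theta_0$ is finite and obeys \eqref{QR} on the whole future ray. If it were negative anywhere, it would diverge within an affine distance $2/|\Theta_0|$. Hence $\Theta_0\geq0$. If $\Theta_0(\lambda_0)=0$, then $\Theta_0$ vanishes for all later $\lambda$, and \eqref{QR} forces $\theta=0$, which contradicts $r\to\infty$. Such points $\lambda_0$ are dense and $\Theta$ is monotonic, so
\begin{equation}
 \Theta>0
\end{equation}
throughout the interval where (C) holds. The entropy increases along every escaping ray, before and after the Page time.


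\subsection{Trapped surfaces and the end of the island branch}\label{ssec:fold}

We return to the model of \cite{Matsuo}, to see where (C) holds and what happens where it does not. In this subsection we use the near-horizon approximation of that paper, with $r_h$ treated as a constant, and the same two types of configuration. We set $t=v/2r_h$ and rescale $U$ so that the two-dimensional metric is $-\ell^2e^t\,dU\,dt$. Up to constants,
\begin{align}
 \frac{24}{c}\Phi&=-Ue^t-t \ , \\
 \frac{24}{c}F&=\sum_{i=a,b}\left(t_i-U_ie^{t_i}\right)+4\log\left[(t_b-t_a)(U_a-U_b)\right] \ .
\end{align}
We define $Z=-U_be^{t_b}$ and $x=t_b-t_a$. The classical expansion at $b$ has the sign of $Z-1$.

The condition $\partial F/\partial U_a=0$ gives $U_a=U_b+4e^{-t_a}$. After this substitution,
\begin{equation}
 \frac{24}{c}\frac{dF}{dt_a}=e^{-x}\left[Z-\left(3+\frac4x\right)e^x\right] \ .
 \label{reduced}
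\end{equation}
The function $(3+4/x)e^x$ has its minimum $Z_*=9e^{2/3}$ at $x=2/3$. As found in \cite{Matsuo}, there is no saddle for $Z<Z_*$ and there are two for $Z>Z_*$. Between the two, $F$ increases with $t_a$, so the one with $x>2/3$ has the lower entropy. In the coordinates $y=(U_a,-t_a)$, its Hessian is
\begin{equation}
 \frac{24}{c}H=\begin{pmatrix}-e^{2t_a}/4&e^{t_a}\\ e^{t_a}&-(1-2/x)^2\end{pmatrix} \ .
\end{equation}
This is positive on some spacelike direction exactly when $|1-2/x|<2$, that is, when $x>2/3$. Thus (C) holds for all $Z>Z_*$. As a check, direct differentiation with $\lambda=e^{t_b}$ gives
\begin{equation}
 \frac{24}{c}\lambda^2\mathcal S''=-\left(1+\frac2x\right)^2-\frac{16}{x^2(3x-2)(x+2)} \ ,
\end{equation}
and the second term agrees with the island term $-J^TH^{-1}J$ of Sec.~\ref{ssec:stable}.

In this state, the island exists only where $\theta>0$. This is special to the state. Take a ray with $Z>Z_*$ at $t=t_1$, and send in a short coherent pulse during $t_1<t<t_2$. It leaves the matter entropy unchanged and subtracts $P(e^t)$ from $24\Phi/c$. Here $P$ is convex, vanishes before the pulse, and has constant slope $\nu$ after it. For $t_b>t_2$, the expansion has the sign of $-(U_b+\nu)e^{t_b}-1$. If $\nu$ is slightly smaller than $-U_b$, the ray is trapped for a while and then escapes.

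The stable saddle has $t_a<t_1$ by \eqref{nesting}, so it is not affected by the pulse. It also remains the lowest island while $\theta<0$. Indeed, the pulse lowers \eqref{reduced} by $dP(e^{t_a})/dt_a$, which makes it negative for all $t_a\geq t_2$. Any new saddle therefore lies inside the pulse and between the two old ones. There $F$ exceeds its value at the stable saddle if the pulse is short enough, since $P\leq\nu(e^{t_2}-e^{t_1})$. So (C) holds, and \eqref{theorem} applies with an island, in a region where $\theta<0$.

The situation at $Z=Z_*$ is different. Consider a ray after the Page time, without the pulse. For $Z<Z_*$, the rule \eqref{island} selects the configuration without islands, and \eqref{theorem} holds, including in the trapped region $Z<1$. For $Z>Z_*$, it selects the island, and \eqref{theorem} holds again. At $Z=Z_*$, however, the island appears with $\Delta<0$, so $\mathcal S$ jumps. A concave function has no jump in the interior of its domain. Thus \emph{the QFC for \eqref{island} is violated across $Z=Z_*$}, and the assumption of confinement cannot be removed. Setting $\mathcal S=0$ for $Z<Z_*$, a possibility raised in \cite{Matsuo}, also produces a jump and does not restore the QFC.

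The proper distance between $a$ and $b$ is $2\ell\sqrt{e^x-1}$, which is about $2\ell$ at this point. We therefore read the violation as a limit on the validity of the island rule.


\subsection{Beyond the s-wave approximation}\label{ssec:momenta}

Consider a four-dimensional Dirac field $\Psi$ of mass $m$ on \eqref{metric}, in a rotationally invariant state. The Dirac operator on the unit sphere has eigenvalues $i\kappa$ with $\kappa=\pm1,\pm2,\dots$. Each has degeneracy $2|\kappa|$, where $|\kappa|=j+\frac12$. We expand in its eigenspinors,
\begin{equation}
 \Psi=\frac1r\sum_{\kappa,n}\psi_{\kappa n}(u,v)\otimes\Upsilon_{\kappa n}(\Omega) \ .
\end{equation}
The factor $1/r$ cancels the factor $r^2$ in the volume element, and its derivatives drop out of the symmetrized Dirac action. The action becomes a sum of two-dimensional Dirac actions, with equations of motion
\begin{equation}
 \left(\gamma^a\nabla_a+m+\frac{i\kappa}{r}\gamma_*\right)\psi_{\kappa n}=0 \ ,
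\end{equation}
where $\gamma_*$ is the two-dimensional chirality matrix. Varying the two-dimensional metric at fixed $r$ shows that $4\pi r^2T^{(4D)}_{\lambda\lambda}$ is the sum of their null energies. The centrifugal barrier, and hence the backscattering, is retained exactly in the position-dependent mass.

If we keep the partial waves with $|\kappa|\leq K$ of $N$ such fields, we obtain matter of kind (b) with
\begin{equation}
 c=2N\sum_{k=1}^K2k=2NK(K+1) \ .
\end{equation}
The results of Secs.~\ref{ssec:island}--\ref{ssec:QFC} then hold provided that
\begin{equation}
 \frac{K(K+1)}{r^2}<\frac{6\pi}{NG_N}
 \label{species}
\end{equation}
at $b$ and at the boundaries of the islands. The left-hand side is essentially the square of the largest transverse momentum. The right-hand side is the square of the species scale, at which semi-classical gravity is expected to break down in any case. In contrast to the estimate in \cite{Matsuo}, we need no assumption on the correlation functions of twist operators, and different partial waves may be entangled.

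The discarded partial waves and the choice of renormalization scheme can add local terms to the gravitational action. The QFC is stable under such terms at two-derivative order. To see this, and to include $D$ spacetime dimensions at the same time, let $\Phi=A/4G_N$ and consider the action
\begin{equation}
 \frac{1}{4\pi}\int d^2x\sqrt{-g}\left[(\Phi+\xi\log\Phi)R^{(2D)}
 +\left(\frac{D-3}{D-2}\Phi+\zeta\right)(\nabla\log\Phi)^2+V(\Phi)\right] .
\end{equation}
Einstein gravity has $\xi=\zeta=0$. The potential $V$ is arbitrary, so a charge and a cosmological constant are allowed. The entropy of a sphere is now $\Phi+\xi\log\Phi$, and \eqref{Ray} is replaced by
\begin{equation}
 (\Phi+\xi\log\Phi)''=\left(\frac{D-3}{D-2}\Phi+\zeta\right)\theta^2-2\pi T \ .
\end{equation}
For one moving boundary, $\Phi\Theta=(\Phi+\xi)\theta+S'$, and we find
\begin{equation}
 \Phi\,\Theta'=-\left(\frac{\Phi}{D-2}+\xi-\zeta-\frac{c}{24}\right)\theta^2
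 -\frac6c\left(S'+\frac{c}{12}\theta\right)^2-\mathcal Q \ .
\end{equation}
The derivations of (P), of \eqref{frozen} and of the concavity of $\mathcal S$ used \eqref{QR} only through $\Theta'\leq0$. Hence, under (C), the QFC holds for the island rule when the condition $r>\ell$ is replaced by
\begin{equation}
 \frac{A}{4G_N}>(D-2)\left(\frac{c}{24}+\zeta-\xi\right) \ .
\end{equation}
The exact coefficient of $\Theta^2$ in \eqref{main} is not protected against these terms. On a flat light cone in $D=4$ with $S'=0$, one has $\Theta'+\frac12\Theta^2=-\xi\theta^2/2\Phi+\mathcal O(\Phi^{-2})$, which is positive for $\xi<0$. This is consistent with the failure of the strong QFC for four-dimensional conformal field theories reported in \cite{FR}.


\section{Conclusion and discussions}\label{sec:Conclusion}

We have shown that the quantum focusing found in \cite{Matsuo} does not depend on the vacuum state, the Vaidya approximation, the number of islands or the restriction to s-waves. The strengthened QNEC gives focusing when the island is frozen. Focusing of the island's own boundaries, together with strong subadditivity, shows that releasing the island can only lower the entropy. The motion of the island and the transitions between saddles therefore add to the focusing.

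The results have three limitations. First, the surfaces and their deformations are spherical, and the generalized entropy is a local term plus the matter entropy. The counterexample of \cite{ST} involves non-spherical deformations and further state-dependent terms, and lies outside this setting. Second, the result for Dirac fields concerns the theory truncated as in \eqref{species}. We have allowed for two-derivative local terms from the remaining modes, but have not controlled their higher-derivative or non-local effects. We have not treated the higher partial waves of bosons. Third, (C) is an assumption about the dominant saddle, although Sec.~\ref{ssec:fold} shows that some assumption of this kind is unavoidable.

It remains open how the fine-grained entropy should be defined when $b$ comes within a distance of order $\ell$ of the island. If the QFC is to hold there, the definition must join the island branch continuously at $Z=Z_*$.


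\appendix

\section{Strengthened null energy condition}\label{app:QNEC}

We derive \eqref{QNEC} from the following theorem \cite[Theorem 1]{Faulkner}, which was proved earlier under additional assumptions on the state in \cite{CeyhanFaulkner,HL}. Let $\mathcal M_x$ be a decreasing family of von Neumann algebras, related by translations in $x$. Suppose that the translations have a positive generator and leave invariant a vector which is cyclic and separating for $\mathcal M_x$. Then the relative entropy $S_\text{rel}(x)$ on $\mathcal M_x$ of any normal state with respect to this vector is convex in $x$. We relate $S_\text{rel}$ to the renormalized entropy in the way which is standard in work on the QNEC.

We take $\mathcal M_x=\mathcal F_x\otimes\mathcal B$. Here $\mathcal F_x$ is the algebra of a conformal field on a half-line or wedge whose edge has null coordinate $x$, and $\mathcal B$ is a fixed spectator algebra. The tensor product is graded for fermions. The reference vector is the vacuum defined by $x$, times a cyclic and separating vector for $\mathcal B$. The translations act trivially on $\mathcal B$. The vacuum modular Hamiltonian is the boost, so
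\begin{equation}
 S_\text{rel}(x)=2\pi\int_x^\infty d\tilde x\,(\tilde x-x)\,T^{(x)}(\tilde x)-S^{(x)}(x)+\text{const.}
\end{equation}
Here $T^{(x)}$ is normal ordered with respect to $x$, and $S^{(x)}$ is the entropy of $\mathcal M_x$ with a cutoff which is constant in $x$. Convexity gives
\begin{equation}
 2\pi T^{(x)}\geq\partial_x^2S^{(x)} \ .
 \label{QNECx}
\end{equation}
We show that \eqref{QNECx} applies to our regions, for any choice of the coordinate $x=f(\lambda)$ near the moving endpoint.

\paragraph{Conformal matter.}
The domain of dependence of the interval which contains the moving endpoint is conformally a wedge. Its null coordinate can be changed freely near that endpoint. The other intervals are at a non-zero distance, and by the split property they form the factor $\mathcal B$. If the interval extends to the center $r=0$, we purify the state and use the complementary region, which has the same entropy.

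\paragraph{Massive fermions.}
We use null quantization, as in \cite{BFKLW,Malik}, on a Cauchy slice which contains a segment of the light ray. On this segment the independent data are the $c$ chiral components $\psi$ which cross it. When they are written as half-densities in $x$, they satisfy $\{\psi(x),\psi^\dagger(\tilde x)\}=\delta(x-\tilde x)$ for any masses. If $\mathcal A(x)$ denotes the algebra of the region with its endpoint at $x$, then for $x<x_1$ it is generated by $\mathcal A(x_1)$ and by $\psi$ on $(x,x_1)$.

The two-point function of $\psi$ on the ray has the singularity of a massless chiral field, and $T$ equals the chiral energy normal ordered in $\lambda$. Indeed, the coefficient of any local correction to these statements would have dimension equal to its boost weight. This excludes any factor of a mass, of the curvature, or of their derivatives.

We now transfer the endpoint to a massless field by a local exchange of two fields, a device familiar from the split property \cite{DL}. Introduce $c$ auxiliary chiral fermions $\chi$ on the whole $x$ line, in their vacuum, with half-line algebras $\mathcal F_x$. Define the unitary operator
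\begin{equation}
 W=\exp\int dx\,\vartheta(x)\left(\chi^\dagger\psi-\psi^\dagger\chi\right) \ ,
\end{equation}
where $\vartheta$ is smooth, is supported in the segment, and equals $\pi/2$ in a window around a point $x_0$. It is the exponential of a smeared chiral current. It rotates $\psi$ into $\chi$ point by point, and in the window it exchanges them up to a sign.

Let $x$ be in the window, and choose $x_1>x,x_0$ also in the window. The algebra $\mathcal F_{x_1}\otimes\mathcal A(x_1)$ is invariant under $W$. The fields $\psi$ on $(x,x_1)$ are mapped to $\chi$ on $(x,x_1)$, and the fields $\chi$ on $(x_0,x_1)$ are mapped to $\psi$ on $(x_0,x_1)$. Hence
\begin{equation}
 W\left[\mathcal F_{x_0}\otimes\mathcal A(x)\right]W^\dagger=\mathcal F_x\otimes\mathcal A(x_0) \ .
\end{equation}
We act with $W$ on the product of the auxiliary vacuum and the physical state. In the resulting state, the entropy of the right-hand side is the physical entropy $S^{(x)}(x)$ plus a constant. The energy density of $\chi$ in the window is the physical $T^{(x)}$. The right-hand side has the form required above, with $\mathcal B=\mathcal A(x_0)$. This gives \eqref{QNECx} for the massive fields.

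\paragraph{Choice of the coordinate.}
The last step is the change of conformal frame used in \cite{Wall,AMM}. With $h=f''/f'$, the transformation laws are
\begin{equation}
 f'^2\,T^{(x)}=T+\frac{c}{24\pi}\left(h'-\frac12h^2\right) \ , \qquad
 S^{(x)}=S+\frac{c}{12}\log f' \ .
\end{equation}
Both are fixed by the short-distance behavior, and so they are the same in the two cases. Since $f'^2\partial_x^2=\partial_\lambda^2-h\,\partial_\lambda$, the inequality \eqref{QNECx} becomes
\begin{equation}
 2\pi T-S''\geq-hS'-\frac{c}{24}h^2 \ .
\end{equation}
The value of $h$ at the endpoint is arbitrary. Choosing $h=-12S'/c$ gives \eqref{QNEC}.


\end{document}
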